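\documentclass[12pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Td}{T_\Delta}
\newcommand{\Ld}{L_\Delta}
\newcommand{\prol}[1]{\nabla_{\!#1}}
\newcommand{\DCF}{\mathrm{DCF}_{0,\ell}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\almost}{\forall^{*}}

\title{Groups in geometric fields with generic derivations, without group chunks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
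Pillay, Point and Rideau-Kikuchi proved that every group definable in a
geometric field with generic commuting derivations embeds definably in a group
interpretable without the derivations. We give a simpler proof, with the same
control of parameters. It uses neither pro-definable groups nor a group chunk
theorem: the target group is the stabilizer of a set of permutations, and it is
given by explicit formulas.
\end{abstract}

\section*{Introduction}

When a structure is expanded, one would like to find the new definable groups
inside the old ones. For differentially closed fields this is achieved by
Pillay's theorem \cite{Pil} that every differential algebraic group embeds in an
algebraic group. Pillay, Point and Rideau-Kikuchi \cite{PPR} extended this
theorem to a large class of fields, most of them unstable. The purpose of this
note is to simplify the proof of their result.

The setting is as follows. Let \(T\) be a complete theory of fields of
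characteristic \(0\), possibly with extra structure, in a language \(L\). We
suppose that \(T\) is \emph{geometric}, or algebraically bounded, that is:
\begin{itemize}
\item in any model, \(\acl_L(B)\) consists of the elements which are algebraic
over the field generated by \(B\) and \(\dcl_L(\emptyset)\);
\item \(T\) eliminates \(\exists^\infty\).
\end{itemize}
Real closed fields, and henselian valued or pseudofinite fields of
characteristic \(0\), have such theories. After adding predicates, \(T\) has
quantifier elimination. Let \(\Delta=\{\partial_1,\ldots,\partial_\ell\}\) and
\(\Ld=L\cup\Delta\). Fornasiero and Terzo \cite{FT} showed that \(T\), together
with the axioms saying that the \(\partial_j\) are commuting derivations, has a
model completion \(\Td\). We write \(\dcl_\Delta\) for definable closure in its
models.

\begin{Theorem*}[Theorem~\ref{main}]
Let \(K\models\Td\) and \(A=\dcl_\Delta(A)\subseteq K\). Every
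\(\Ld(A)\)-definable group \(\Gamma\) admits an \(\Ld(A)\)-definable embedding
into an \(L(A)\)-interpretable group.
\end{Theorem*}

This is the main theorem of \cite{PPR}. The case of finite-dimensional groups is
due to Peterzil, Pillay and Point \cite{PPP}, who obtain there a definable
target group.

The difficulty is that the derivatives of order at most \(n\) of a product may
depend on derivatives of higher order of the factors. In \cite{PPR} one
therefore takes all derivatives at once and verifies that the generic points
form a pregroup on infinite tuples. Three results of Hrushovski and
Rideau-Kikuchi \cite[Propositions~3.15, 3.4 and~3.16]{HR} then turn the pregroup
into a pro-interpretable group, decompose that group as a projective limit, and
extend a generically defined homomorphism to \(\Gamma\). Compactness brings one
back to a finite level. The embedding criterion of Rideau
\cite[Proposition~4.1]{Rid} rests on the same three results. For other
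treatments of stable fields, see \cite{KP,Bar}.

None of these steps is needed here. Generic points provide a notion of ``almost
all \(g\in\Gamma\)'', and whenever \(\Gamma\) acts on a set, any subset \(Z\)
gives rise to an invariant subset
\[
Z^*=\{\xi : g\xi\in Z\text{ for almost all }g\in\Gamma\}.
\]
We use this observation twice. Applied to germs of functions on \(\Gamma\), it
yields an \(L\)-interpretable set \(X\) on which \(\Gamma\) acts faithfully.
Applied to permutations of \(X\), it yields an \(L\)-interpretable set \(Q\) of
permutations with \(1\in Q=\Gamma Q\). The required group is \(\{s:sQ=Q\}\).
Since it is a stabilizer and contains \(\Gamma\), there are no group axioms to
verify and no homomorphism to extend.

The operation \(Z\mapsto Z^*\) is Vaught's transform \cite{Vau}, with generic
points in place of Baire category. The use of germs goes back to Weil
\cite{Wei} and Hrushovski \cite{Hru}. Following a generic quantifier by a
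stabilizer is an idea from Hrushovski's proof that type-definable groups in
stable theories are intersections of definable ones \cite{Hru}. What is new is
the construction in Section~\ref{sec:groups}. Sections~\ref{sec:maps}
and~\ref{sec:large} prove the two preliminary propositions that it needs. Their
arguments are condensed from \cite[Sections~1 and~2]{PPR}, and no result of that
paper is assumed. Apart from textbook algebra and model theory, we rely only on
the existence of \(\Td\), the definability of dimension in \(T\), and quantifier
elimination and \(\omega\)-stability for differentially closed fields.

\section{Definable maps}\label{sec:maps}

Fix \(K\models\Td\) and \(A=\dcl_\Delta(A)\subseteq K\). That given formulas
over \(A\) define a group and an embedding is a first-order statement. So we may
assume that \(K\) is \(\kappa\)-saturated and strongly \(\kappa\)-homogeneous
for some \(\kappa>|A|+|L|\). Let \(M\succcurlyeq K\) be \(|K|^+\)-saturated, and
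call a set \emph{small} if its cardinality is at most \(|K|\).

For a finite tuple \(a\), let \(\prol{n}a\) list its derivatives of order at
most \(n\), including \(a\) itself, and let \(\prol{\omega}a\) list all of them.
If \(B\) is a differential field, we put \(B\langle a\rangle=B(\prol{\omega}a)\).

The first lemma says that the derivations can be prescribed independently of the
\(L\)-type.

\begin{Lemma}\label{realize}
Let \(N\preccurlyeq M\), let \(B\supseteq N\) be a small subfield of \(M\), and
let \(\partial'_1,\ldots,\partial'_\ell\) be any commuting derivations of \(B\)
extending those of \(N\). Then there is an \(L\)-elementary map
\(\tau:B\to M\) over \(N\) such that \(\tau\partial'_j=\partial_j\tau\) for all
\(j\).
\end{Lemma}

\begin{proof}
Take a small \(L\)-elementary substructure \(B'\supseteq B\) of \(M\). Extend
the \(\partial'_j\) to \(B'\) so that they vanish on a transcendence basis over
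\(B\). Their commutators vanish on \(B\) and on this basis, hence on \(B'\). The
resulting structure extends to a small model \(N'\) of \(\Td\). By model
completeness \(N\preccurlyeq N'\), so \(N'\) embeds in \(M\) over \(N\). This
embedding is \(L\)-elementary on \(B'\), because \(T\) eliminates quantifiers.
\end{proof}

\begin{Proposition}\label{maps}
Let \(D\subseteq K^m\) and \(f:D\to K^k\) be \(\Ld(A)\)-definable. For all
sufficiently large \(n\):
\begin{enumerate}
\item there is an \(L(A)\)-definable set \(Y\) with
\(D=\{x:\prol{n}x\in Y\}\);
\item there is an everywhere defined \(L(A)\)-definable map \(F\) with
\(f(x)=F(\prol{n}x)\) for all \(x\in D\).
\end{enumerate}
\end{Proposition}

\begin{proof}
Let \(a\in M^m\) and \(B=\acl_L(A\langle a\rangle)\). Let \(\sigma:B\to M\) be
an \(L\)-elementary map over \(A\) which commutes with the derivations on
\(A\langle a\rangle\), and hence on its algebraic extension \(B\). Put
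\(C=\sigma(B)\) and choose a small \(N\preccurlyeq M\) containing \(B\) and
\(C\). We claim that
\begin{equation}\label{copy}
\sigma\text{ extends to an \(\Ld\)-elementary map }\rho:N\to M
\text{ with }\rho(N)\cap N=C.
\end{equation}
First extend \(\sigma\) to an \(L\)-elementary map on \(N\) such that
\(\sigma(N)\) and \(N\) are algebraically independent over \(C\). To do so, run
through a transcendence basis of \(N\) over \(B\). Each element has a
non-algebraic \(L\)-type over \(B\) and its predecessors, so its image can be
chosen transcendental over \(N\) and the previous images. As \(C\) is relatively
algebraically closed in \(M\), the fields \(N\) and \(\sigma(N)\) are linearly
disjoint over \(C\). The derivations \(\partial_j\) of \(N\) and
\(\sigma\partial_j\sigma^{-1}\) of \(\sigma(N)\) agree on \(C\). They therefore
extend to commuting derivations of \(N\otimes_C\sigma(N)\), and of its fraction
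field, the compositum. Lemma~\ref{realize} gives a map \(\tau\) on this
compositum. Then \(\rho=\tau\sigma\) is an \(\Ld\)-embedding of \(N\), which is
elementary by model completeness. Since \(\tau\) fixes \(N\), this proves
\eqref{copy}.

By \eqref{copy}, the \(L\)-type of \(\prol{\omega}a\) over \(A\) determines the
\(\Ld\)-type of \(a\) over \(A\). Item~1 follows by compactness.

Now let \(a\in D(M)\), and let \(\sigma\) be any \(L\)-elementary map on \(B\)
fixing \(A\langle a\rangle\) pointwise, so that \(C=B\). The tuple \(f(a)\) lies
in \(N\) and is fixed by \(\rho\). Hence it lies in \(B\) and is fixed by
\(\sigma\). As \(\sigma\) was arbitrary, \(f(a)\in\dcl_L(A\langle a\rangle)\). By
compactness there are finitely many everywhere defined \(L(A)\)-definable maps
\(F_i\) such that the sets \(\{x\in D:f(x)=F_i(\prol{n}x)\}\) cover \(D\). After
increasing \(n\), item~1 writes these sets as \(\{x:\prol{n}x\in Y_i\}\). Let
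\(F(u)=F_i(u)\) for the least \(i\) with \(u\in Y_i\), and \(F(u)=0\) if there
is none.
\end{proof}

We also need a classical fact of differential algebra; compare
\cite[Chapter~II]{Kol}.

\begin{Lemma}\label{pure}
Let \(a\in M^m\). For all sufficiently large \(n\), the field
\(K\langle a\rangle\) is purely transcendental over \(K(\prol{n}a)\).
\end{Lemma}

\begin{proof}
List the derivatives \(\partial_1^{e_1}\cdots\partial_\ell^{e_\ell}a_i\) in the
lexicographic order of \((\sum_j e_j,e_1,\ldots,e_\ell,i)\), an order which each
\(\partial_j\) preserves. Call a term of the list \emph{dependent} if it is
algebraic over the field generated by \(K\) and the earlier terms. If \(v\) is
dependent, differentiating its minimal equation shows that \(\partial_jv\)
belongs to the field generated by \(K\) and the terms before \(\partial_jv\). In
particular \(\partial_jv\) is dependent. Any subset of \(\mathbb N^\ell\) has
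finitely many minimal elements for the product order (Dickson's lemma). So for
large \(n\), every dependent term of order greater than \(n\) has the form
\(\partial_jv\) with \(v\) dependent. From then on, each new term either lies in
the field already generated or is transcendental over it.
\end{proof}

\section{Large sets}\label{sec:large}

From now on \(\Gamma\subseteq K^m\) is an \(\Ld(A)\)-definable group. The letter
\(\Gamma\) alone denotes its points in \(K\).

The theory \(\DCF\) of differentially closed fields of characteristic \(0\) with
\(\ell\) commuting derivations eliminates quantifiers and is \(\omega\)-stable
\cite{McG}. For \(a\in M^m\), let \(p_a\) be the type of \(a\) over \(K\) in a
model of \(\DCF\) containing \(M\). It is determined by the differential
polynomials over \(K\) which vanish at \(a\). The set \(\{p_a:a\in\Gamma(M)\}\)
is nonempty and closed, being a continuous image of a compact space of
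\(\Ld\)-types. As on any such set, Morley rank attains a maximum on it, and does
so at finitely many types \(p_1,\ldots,p_k\).

\begin{Definition}
A point \(a\in\Gamma(M)\) is \emph{generic} if \(p_a\in\{p_1,\ldots,p_k\}\). A
subset of \(\Gamma\) is \emph{large} if it contains an \(\Ld(K)\)-definable set
\(D\) such that every generic point lies in \(D(M)\). We write
\(\almost g\;R(g)\) to say that \(\{g\in\Gamma:R(g)\}\) is large.
\end{Definition}

Since \(K\preccurlyeq M\), a definable set \(D\subseteq\Gamma\) is large exactly
when \(D(M)\) contains all generic points.

For an \(L(K)\)-definable set \(Z\), let \(\dim Z\) be the largest transcendence
degree over \(K\) of a point of \(Z(M)\), with \(\dim\emptyset=-\infty\). As
\(T\) is geometric, the condition \(\dim Z_b=d\) is \(L(A)\)-definable in \(b\)
for any \(L(A)\)-definable family \((Z_b)_b\); see \cite{vdD} or
\cite[Section~2]{HP}.

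\begin{Proposition}\label{large}
\begin{enumerate}
\item The large sets form a proper filter on \(\Gamma\) which is invariant under
right translation.
\item For every \(n\) and every \(L(A)\)-formula \(\phi(u,y)\), the set of
tuples \(b\) from \(K\) such that \(\almost g\;\phi(\prol{n}g,b)\) is
\(L(A)\)-definable.
\end{enumerate}
\end{Proposition}

\begin{proof}
The large sets form a filter, which is proper because generic points exist. Let
\(a\in\Gamma(M)\) and \(g\in\Gamma\). By Proposition~\ref{maps}, applied to the
group law, \(ag\) is algebraic over \(K\langle a\rangle\) and \(a=(ag)g^{-1}\)
is algebraic over \(K\langle ag\rangle\). So \(p_a\) and \(p_{ag}\) have the
same Morley rank, and right translation by \(g\) permutes the generic points.
This proves item~1.

Choose \(a_i\in\Gamma(M)\) realizing \(p_i\). Adding dummy variables to
\(\phi\), we may take \(n\) so large that Lemma~\ref{pure} applies to each
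\(a_i\), and that \(\Gamma=\{x:\prol{n}x\in Y\}\) with \(Y\) definable in
\(L(A)\). Let \(I_i\subseteq K[u]\) be the prime ideal of \(\prol{n}a_i\), let
\(W_i\) be its zero set, and let \(d_i\) be the transcendence degree of
\(\prol{n}a_i\) over \(K\). We claim that for any \(L(K)\)-definable
\(Z\subseteq Y\),
\begin{equation}\label{test}
\prol{n}a\in Z(M)\text{ for some generic }a
\quad\Longleftrightarrow\quad
\dim(Z\cap W_i)=d_i\text{ for some }i.
\end{equation}
The direct implication is clear. Conversely, let \(c\in(Z\cap W_i)(M)\) have
transcendence degree \(d_i\) over \(K\). Its ideal is then \(I_i\), so
\(\prol{n}a_i\mapsto c\) defines a field embedding \(K(\prol{n}a_i)\to M\) over
\(K\). As \(M\) has infinite transcendence degree over \(K\), Lemma~\ref{pure}
lets us extend it to a field embedding of \(K\langle a_i\rangle\). Transport the
derivations to the image and apply Lemma~\ref{realize} with \(N=K\). We obtain
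\(a\in M^m\) realizing \(p_i\) such that \(\prol{n}a\) and \(c\) have the same
\(L\)-type over \(K\). Thus \(\prol{n}a\in Z(M)\subseteq Y(M)\), and \(a\) is a
generic point of \(\Gamma\). This proves \eqref{test}.

For \(d\in\{d_1,\ldots,d_k\}\), let \(V_d\) be the zero set of
\(\bigcap_{d_i=d}I_i\). Every \(\Ld\)-automorphism of \(K\) over \(A\) permutes
the \(p_i\). It therefore preserves this ideal and fixes its field of definition
pointwise. So \(V_d\) is defined by polynomials over \(\dcl_\Delta(A)=A\). By
\eqref{test}, \(\almost g\;\phi(\prol{n}g,b)\) holds if and only if
\[
\dim\{u\in Y\cap V_d:\neg\phi(u,b)\}<d
\quad\text{for all }d\in\{d_1,\ldots,d_k\},
\]
and this is an \(L(A)\)-definable condition on \(b\).
\end{proof}

\section{Groups}\label{sec:groups}

The rest of the proof takes place in \(K\) and uses only Propositions~\ref{maps}
and~\ref{large}. We keep track of the conditions in which derivations are
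applied to elements of \(\Gamma\) alone.

\begin{Definition}
A condition on \(g_1,\ldots,g_r\in\Gamma\) and a tuple \(z\) from \(K\) is
\emph{tame} if it is equivalent to
\(\phi(\prol{n}g_1,\ldots,\prol{n}g_r,z)\) for some \(n\) and some
\(L(A)\)-formula \(\phi\). We call the \(g_i\) its \emph{group variables}. An
action of \(\Gamma\) on an \(L(A)\)-interpretable set is \emph{tame} if
\(g\xi=\xi'\) is a tame condition on \(g\) and on representatives of \(\xi\) and
\(\xi'\).
\end{Definition}

A tame condition with no group variables is just an \(L(A)\)-definable
condition.

\begin{Lemma}\label{tame}
Tame conditions are closed under Boolean operations, quantification over
coordinates of \(z\), substitution of a product \(gh\) for a group variable, and
application of \(\almost\) to a group variable.
\end{Lemma}

\begin{proof}
The first two assertions are immediate. The third is Proposition~\ref{maps} for
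the map \((g,h)\mapsto\prol{n}(gh)\). The last is Proposition~\ref{large}, with
\(b\) consisting of \(z\) and the derivatives of the other group variables.
\end{proof}

\begin{Lemma}\label{star}
Let \(\Gamma\) act on an arbitrary set \(\Omega\), and let \(Z\subseteq\Omega\).
Then
\[
Z^*=\{\xi\in\Omega:\almost g\;\,g\xi\in Z\}
\]
is \(\Gamma\)-invariant, contains every orbit contained in \(Z\), and is
contained in \(\Gamma Z\).
\end{Lemma}

\begin{proof}
For \(h\in\Gamma\) we have \(\{g:gh\xi\in Z\}=\{g:g\xi\in Z\}h^{-1}\), which
gives invariance. The other two assertions hold because \(\Gamma\) is large and
the empty set is not.
\end{proof}

We first apply this lemma to germs of functions.

\begin{Proposition}\label{action}
The group \(\Gamma\) has a faithful tame action on an \(L(A)\)-interpretable
set.
\end{Proposition}

\begin{proof}
Let \(\Omega\) be the set of all functions \(f:\Gamma\to K^m\) modulo equality
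on a large set, and write \([f]\) for the class of \(f\). As largeness is
invariant under right translation, \(\Gamma\) acts on \(\Omega\) on the left by
\[
g[f]=[x\mapsto f(xg)].
\]
The class \([\id]\) of the inclusion has trivial stabilizer, since \(xg=x\) for
a single \(x\) forces \(g=1\).

By Proposition~\ref{maps}, there are integers \(n,r\) and everywhere defined
\(L(A)\)-definable maps \(F,H\) such that, for all \(x,g\in\Gamma\),
\[
xg=F(\prol{n}x,\prol{n}g)
\qquad\text{and}\qquad
\prol{n}(xg)=H(\prol{r}x,\prol{r}g).
\]
For arbitrary tuples \(u\) and \(v\) from \(K\) of the appropriate lengths,
define functions on \(\Gamma\) by
\[
e_u(x)=F(\prol{n}x,u)
\qquad\text{and}\qquad
f_{(v,u)}(x)=F(H(\prol{r}x,v),u).
\]
Then \(g[\id]=[e_{\prol{n}g}]\) and \(g[e_u]=[f_{(\prol{r}g,u)}]\). Let \(Z\) be
the set of all the classes \([e_u]\), and let \(X=Z^*\). By Lemma~\ref{star},
\(X\) is invariant and contains \([\id]\), so \(\Gamma\) acts faithfully on it.
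Moreover \(X\subseteq\Gamma Z\), so every element of \(X\) has the form
\([f_w]\). Now
\begin{align*}
[f_w]\in X
 &\iff \almost g\;\exists u\;\almost x\;\; f_w(xg)=e_u(x),\\
[f_w]=[f_{w'}]
 &\iff \almost x\;\; f_w(x)=f_{w'}(x),\\
g[f_w]=[f_{w'}]
 &\iff \almost x\;\; f_w(xg)=f_{w'}(x).
\end{align*}
All three conditions are tame by Lemma~\ref{tame}. The first two have no free
group variables, so they present \(X\) as the quotient of an \(L(A)\)-definable
set by an \(L(A)\)-definable equivalence relation. The third shows that the
action is tame.
\end{proof}

A second application, to permutations, gives the theorem.

\begin{Theorem}\label{main}
Let \(K\models\Td\) and \(A=\dcl_\Delta(A)\subseteq K\). Every
\(\Ld(A)\)-definable group \(\Gamma\) admits an \(\Ld(A)\)-definable embedding
into an \(L(A)\)-interpretable group.
\end{Theorem}

\begin{proof}
Take \(X\) as in Proposition~\ref{action}, and regard \(\Gamma\) as a subgroup
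of the group \(\Sym(X)\) of all permutations of \(X\). Let \(\phi\) be an
\(L(A)\)-formula such that \(\phi(\prol{n}g,\cdot,\cdot)\) defines the graph of
\(g\) for each \(g\in\Gamma\). The set \(U\) of tuples \(u\) for which
\(\phi(u,\cdot,\cdot)\) defines the graph of a permutation \(s_u\) of \(X\) is
\(L(A)\)-definable, and \(P=\{s_u:u\in U\}\) contains \(\Gamma\).

Let \(\Gamma\) act on \(\Sym(X)\) by left multiplication, and put
\[
Q=P^*,\qquad G=\{s\in\Sym(X):sQ=Q\}.
\]
Then \(G\) is a subgroup of \(\Sym(X)\). By Lemma~\ref{star}, the set \(Q\) is
\(\Gamma\)-invariant, contains \(1\), and is contained in \(\Gamma P\). Hence
\[
\Gamma\leq G\subseteq Q\subseteq PP.
\]

It remains to write down formulas for \(G\). For \(w=(u,v)\in U^2\), put
\(t_w=s_us_v\). Equality of two products of permutations \(s_u\) is an
\(L(A)\)-definable condition on their indices, as one sees by quantifying over
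\(X\). So, by Lemma~\ref{tame}, the set
\[
D=\{w\in U^2:t_w\in Q\}
 =\{w\in U^2:\almost g\;\exists u\in U\;\; s_{\prol{n}g}\,t_w=s_u\}
\]
is \(L(A)\)-definable. So is the condition \(t_w\in G\), which reads
\[
(\forall w'\in D\;\exists w''\in D\;\;t_wt_{w'}=t_{w''})
\;\wedge\;
(\forall w''\in D\;\exists w'\in D\;\;t_wt_{w'}=t_{w''}).
\]
Thus \(G\) is the quotient of an \(L(A)\)-definable set by the
\(L(A)\)-definable relation \(t_w=t_{w'}\), and its multiplication is given by
the \(L(A)\)-definable relation \(t_wt_{w'}=t_{w''}\). The inclusion
\(\Gamma\to G\) sends \(g\) to the class of \((\prol{n}g,\prol{n}1_\Gamma)\), so
it is \(\Ld(A)\)-definable.
\end{proof}

\end{document}
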